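\documentclass[aps,prx,reprint,amsmath,amssymb]{revtex4-2}
\usepackage{mathrsfs}
\usepackage{booktabs}
\usepackage{hyperref}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\x}{\mathsf x}
\newcommand{\R}{\mathscr R}
\allowdisplaybreaks[2]

\begin{document}

\title{Endpoint laws for infalling detectors in nonrotating and rotating BTZ black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the transition rate of an Unruh--DeWitt detector at the end of infall into any nonextremal BTZ black hole. The scalar field has arbitrary conformal dimension $\Delta>0$, and the worldline is any timelike curve that is smooth up to its endpoint in the covering space. The known logarithmic law assumes radial free fall, conformal coupling, and no rotation, and leaves a bounded remainder undetermined. Without rotation, we show that this remainder approaches a constant plus a periodic function of $\log\delta$, where $\delta$ is the remaining proper time, and we compute both. Nonradial infall has a different logarithmic coefficient, which can be negative. With rotation, the rate has a finite limit at the Cauchy horizon. For a smooth onset, its leading nonsmooth term is $\delta^\beta$ times an explicit log-periodic function, where $\beta=\Delta r_-/(r_+-r_-)$; integer $\beta$ adds a logarithm. Outside a discrete set of gaps, the rate has $m$ continuous derivatives at the horizon exactly when $\beta>m$. An estimate uniform in the rotation shows how the inner horizon cuts off the logarithm.
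\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

An Unruh--DeWitt (UDW) detector converts the correlations of a quantum field into the transition probability of a two-level system \cite{Unruh,DeWitt}. An infalling detector therefore gives an operational description of a black hole interior. The Ba\~nados--Teitelboim--Zanelli (BTZ) black hole \cite{BTZ,BHTZ} is well suited to this purpose. It is a quotient of anti-de Sitter (AdS) space, so its two-point function is a sum over images. Its interior ends at a singularity in the absence of rotation, and at a Cauchy horizon otherwise.

Hodgkinson and Louko obtained the transition rate for sharp switching in three dimensions \cite{HL}. Numerical studies then followed a detector through the event horizon, without \cite{Preciado} and with \cite{Wang} rotation. They found a divergence in the first case and a finite rate in the second. Recently, Bhattacharya, Yang, Zhang, and Mann proved that the divergence is logarithmic \cite{BYZM}. For a conformally coupled field and radial free fall into the nonrotating hole, their result is
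\begin{equation}
 \R=\frac{B}{\pi\sqrt M}\log\frac1\delta+O(1),
 \label{eq:known}
\end{equation}
where $\R$ is the rate, $M$ is the mass, and $\delta$ is the proper time remaining. They computed $B$ and proved that it is positive for nonnegative, nondecreasing onsets. Equation~\eqref{eq:known} does not say whether the remainder has a limit, whether positivity survives a change of trajectory, or what replaces the logarithm when the hole rotates. We answer these three questions for general worldlines and field masses.

We find that the remainder need not converge. It approaches a constant plus a periodic function of $\log\delta$. For sharp radial release at zero gap with transparent boundary conditions, we evaluate every Fourier coefficient and show that none of the oscillating ones vanishes.

We also find that positivity is special to worldlines that end at a fixed point of the identification. A geodesic with nonzero angular momentum misses these points, and only one of the two families of images accumulates. With transparent boundary conditions and a monotone onset at or after the outer turning point, the excitation rate then tends to $-\infty$ at every positive gap.

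Rotation removes the divergence. We obtain the leading nonsmooth term at the Cauchy horizon, including its amplitude, and hence the exact differentiability of the rate. Its exponent is
\begin{equation}
 \beta=\frac{\Delta\,r_-}{r_+-r_-}.
 \label{eq:beta}
\end{equation}
The logarithm in Eq.~\eqref{eq:known} corresponds to $\beta=0$. This behavior differs from that in a two-dimensional black hole model, where the rate generically diverges as $1/\delta$ at the Cauchy horizon \cite{JuarezLouko}.

Several ingredients come from earlier work. The logarithmic divergence of the unsmeared image sum is known from holography \cite{KOS,HKLL}; Mohan recently studied it, and the accumulation of image light cones, along a radial geodesic \cite{Mohan}. Dias, Reall, and Santos identified the exponent~\eqref{eq:beta} for classical waves and showed that the Hartle--Hawking stress tensor is continuous at the Cauchy horizon when $\beta>1$ \cite{DRS}. A detector rate requires control of the two-point function along the whole worldline, including its null singularities and the moving readout endpoint. Our division of the nonrotating sum into image bands follows Ref.~\cite{BYZM}, and the Mellin summation is standard \cite{FGD}.

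Section~\ref{sec:setup} fixes conventions. Sections~\ref{sec:static} and~\ref{sec:rotating} treat the nonrotating and rotating holes. The appendices contain the proofs and a lookup table.

\section{UDW detectors and image integrals}
\label{sec:setup}

\subsection{Geometry and worldlines}

We set $\hbar$, $c$, and the AdS radius to one. The horizon radii obey $0\le r_-<r_+$, with $M=r_+^2+r_-^2$ and $J=2r_+r_-$. Write AdS$_3$ as
\begin{equation}
 uv+pq=1,\qquad ds^2=-du\,dv-dp\,dq .
\end{equation}
The black hole is the quotient of the region $u,v>0$ by
\begin{equation}
 \Lambda(u,v,p,q)=(e^{a_+}u,\,e^{-a_+}v,\,e^{a_-}p,\,e^{-a_-}q),
\end{equation}
where
\begin{equation}
 a_\pm=2\pi r_\pm,\qquad a=a_+-a_- .
\end{equation}
The radius is given by $uv=(r^2-r_-^2)/(r_+^2-r_-^2)$. The right exterior has $p<0<q$, with $u/v=e^{2(r_+\phi-r_-t)}$ and $q/p=-e^{2(r_+t-r_-\phi)}$. The future interior has $p,q>0$. It ends at $uv=0$, which is the singularity if $r_-=0$ and the Cauchy horizon if $r_->0$.

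Let $\x(\tau)$ be a future-directed timelike curve, parametrized by proper time and smooth in the covering space on a neighborhood of $[\tau_0,T]$. We require $u,v>0$ for $\tau<T$ and $uv=0$ at $T$. Every infalling geodesic qualifies. A star denotes the value at $T$, and
\begin{equation}
 \delta=T-\tau,\qquad S=T-\tau_0 .
\end{equation}
A boost of $(p,q)$ commutes with $\Lambda$ and sets $p_*=q_*=1$. The reflection
\begin{equation}
 (u,p)\leftrightarrow(v,q)
 \label{eq:reflection}
\end{equation}
exchanges $\Lambda$ with $\Lambda^{-1}$, so we may assume $u_*=0$. Then $c_u=-\dot u_*$ is positive (Appendix~\ref{app:roots}).

We call the endpoint \emph{generic} if $v_*>0$, and put $j=c_uv_*/2$. We call it a \emph{bifurcation} endpoint if $v_*=0$, and put $c_v=-\dot v_*>0$ and $\varrho^2=c_uc_v$. A geodesic with energy $\mathcal E$ and angular momentum $L$ per unit mass has
\begin{equation}
 r_+L-r_-\mathcal E=\tfrac12(r_+^2-r_-^2)(v\dot u-u\dot v).
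 \label{eq:charges}
\end{equation}
Its endpoint is therefore generic unless $r_+L=r_-\mathcal E$. Without rotation, $j=|L|/r_+$. The radial geodesic of Ref.~\cite{BYZM}, released at $r=\varrho r_+$, has a bifurcation endpoint.

\subsection{Wightman function}

The real scalar field has squared mass $\Delta(\Delta-2)$, including any curvature coupling, with $\Delta>0$. Its Hartle--Hawking two-point function is \cite{LO,IS,DRS}
\begin{align}
 W(\x,\x')&=\sum_{n\in\mathbb Z}G\bigl(Z(\Lambda^n\x,\x')\bigr),\\
 G(Z)&=\frac{(Z+\sqrt{Z^2-1})^{1-\Delta}}{4\pi\sqrt{Z^2-1}},\\
 Z(\x,\x')&=\tfrac12(uv'+vu'+pq'+qp').
\end{align}
The function $G$ is holomorphic off $(-\infty,1]$. Its boundary values have inverse-square-root singularities at $Z=\pm1$.

The conformally coupled field has $\Delta=\frac12$ with Neumann conditions and $\Delta=\frac32$ with Dirichlet conditions. Transparent conditions give the average of these kernels, $G=(Z-1)^{-1/2}/(4\pi\sqrt2)$, and are covered by linearity.

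\subsection{Transition rate}

The detector has signed gap $E$, with $E>0$ for excitation. Its real switching function $\chi\in C^1([\tau_0,T])$ is fixed, and the interaction is stopped sharply at the readout time $\tau$. We assume $\chi_*\ne0$. Sharp onset is the case $\chi=1$. We call the onset \emph{smooth} if $\chi$ is $C^\infty$ after extension by zero to $\tau<\tau_0$.

For a point $X$ of the hyperboloid, define
\begin{multline}
 H(X,\tau)=2\chi(\tau)\int_{\tau_0}^{\tau}d\tau'\,\chi(\tau')\\
 \times\re\Bigl[e^{-iE(\tau-\tau')}G\bigl(Z(X,\x(\tau'))+i0\bigr)\Bigr].
 \label{eq:H}
\end{multline}
The leading-order rate, divided by the squared coupling, is \cite{HL,BYZM}
\begin{equation}
 \R(\tau)=\frac{\chi(\tau)^2}{4}+\sum_{n\in\mathbb Z}A_n,\quad
 A_n=H(\Lambda^n\x(\tau),\tau).
 \label{eq:rate}
\end{equation}
The first term is the three-dimensional contact contribution, and $A_0$ is integrated over $\tau'<\tau$ only. Appendix~\ref{app:roots} shows that $+i0$ is the correct boundary value for every image. The covering-AdS rate $\R^{(0)}=\chi^2/4+A_0$ is continuous at $T$.

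Below, $s=\tau-\tau'$, primed coordinates refer to $\x(\tau')$, and $Z_n=Z(\Lambda^n\x(\tau),\x(\tau'))$. All limits hold the worldline, switching, gap, and black hole fixed unless stated otherwise.

\section{Nonrotating BTZ: the logarithm and its remainder}
\label{sec:static}

In this section $r_-=0$. Thus $a=2\pi\sqrt M$, which is twice the parameter called $a$ in Ref.~\cite{BYZM}.

\subsection{Image accumulation near the singularity}

Images with $1\ll n\ll a^{-1}\log(1/\delta)$ crowd near the fixed point $\x_\circ=(0,0,1,1)$. Each contributes approximately
\begin{equation}
 B=\begin{cases}
 H(\x_\circ,T),&\text{generic},\\
 H(\x_\circ,T)+\chi_*^2/2,&\text{bifurcation}.
 \end{cases}
 \label{eq:B}
\end{equation}
Higher images leave $\x_\circ$ along a null ray. Their profile is
\begin{equation}
 \mathcal A_u(\xi)=H\bigl((c_u\xi,0,1,1),T\bigr),\qquad \xi>0 ,
\end{equation}
which tends to $B$ at $\xi=0$ and to zero at infinity. Define
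\begin{multline}
 \Psi_u(t)=\frac{Bt}{a}+\sum_{n\ge1}\mathcal A_u(e^{t+na})\\
 +\sum_{n\le0}\bigl[\mathcal A_u(e^{t+na})-B\bigr].
 \label{eq:Psi}
\end{multline}
Both sums converge geometrically. The function $\Psi_u$ is continuous, and shifting $n$ shows that it has period $a$. At a bifurcation endpoint, the reflection~\eqref{eq:reflection} defines a second function $\Psi_v$.

For every $\Delta>0$, $E\in\mathbb R$, and $\chi\in C^1$, a generic endpoint gives
\begin{align}
 \R&=\frac Ba\log\frac1\delta+K+\Psi_u(\log\delta)+o(1),
 \label{eq:generic}\\
 K&=\R^{(0)}(T)+\sum_{n\ge1}\bigl[A_n(T)+A_{-n}(T)-B\bigr].\nonumber
\end{align}
A bifurcation endpoint gives
\begin{align}
 \R&=\frac{2B}a\log\frac1\delta+K+(\Psi_u+\Psi_v)(\log\delta)+o(1),
 \label{eq:bifurcation}\\
 K&=\R^{(0)}(T)-\frac{\chi_*^2}{\pi}\sum_{n\ge1}
 \arctan\frac1{\varrho\sinh(na/2)}.\nonumber
\end{align}
Appendix~\ref{app:static} proves both laws. At a bifurcation endpoint, $\x_\circ=\x(T)$ and $B=\chi_*^2/4+\R^{(0)}(T)$. The leading term of Eq.~\eqref{eq:bifurcation} thus recovers Eq.~\eqref{eq:known} and extends it to massive fields and accelerated worldlines.

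\subsection{Radial infall: an oscillating remainder}

Consider sharp release from rest at $r=\varrho r_+$, with $E=0$ and transparent conditions. Appendix~\ref{app:example} evaluates Eq.~\eqref{eq:bifurcation} as
\begin{multline}
 \R=\frac1a\log\frac{16}{(1+\sqrt2)\varrho^2\delta}-\frac14\\
 -\frac1\pi\sum_{n\ge1}\arctan\frac1{\varrho\sinh(na/2)}\\
 +\frac2a\sum_{k\ne0}\mathcal A^*\!\left(\frac{2\pi ik}{a}\right)
 \delta^{2\pi ik/a}+o(1),
 \label{eq:example}
\end{multline}
where
\begin{multline}
 \mathcal A^*(z)=-\frac{\Gamma(z+\frac12)}{2\sqrt\pi\,z\,\Gamma(z+1)}
 \left(\frac{\varrho^2}{2}\right)^{z}\\
 \times\left[\frac1{\sqrt2}+\int_0^1\frac{w^{1-z}\,dw}{(1+w^2)^{3/2}}\right].
 \label{eq:Astar}
\end{multline}
For imaginary $z$, the integral has modulus at most $1-1/\sqrt2<1/\sqrt2$. Every Fourier coefficient with $k\ne0$ is therefore nonzero, and they decay as $|k|^{-3/2}$. The remainder in Eq.~\eqref{eq:known} has no limit in this example, for any mass or release radius.

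\subsection{Nonradial infall: reversal of the sign}

At a generic endpoint, $B$ is determined by
\begin{equation}
 Z_\circ(s)=Z(\x(T),\x(T-s))-\tfrac12v_*u(T-s),
\end{equation}
which is the invariant between $\x_\circ$ and $\x(T-s)$. It is less than one for $s>0$, and equals $1-js+O(s^2)$. A geodesic has $\x(T-s)=\x_*\cos s-\dot\x_*\sin s$, so $Z_\circ=\cos s-j\sin s$. Transparent conditions then give
\begin{equation}
 B=-\frac{\chi_*}{2\pi\sqrt2}\int_0^S
 \frac{\chi(T-s)\sin(Es)\,ds}{\sqrt{1-\cos s+j\sin s}} .
 \label{eq:Bj}
\end{equation}

Suppose that $\chi$ is nonnegative and nondecreasing, and that $S\le\pi/2$. The latter holds for any onset at or after the outer turning point, because $uv$ is a sinusoid in $2s$ that starts from zero with positive slope. The weight of $\sin(Es)$ in Eq.~\eqref{eq:Bj} is then nonnegative, nonincreasing, and unbounded at $s=0$. Pairing consecutive half-periods gives
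\begin{equation}
 \sgn B=-\sgn E\qquad(L\ne0).
 \label{eq:sign}
\end{equation}
The excitation rate tends to $-\infty$ however small $|L|$ is. For $L=0$ and the same onsets, it tends to $+\infty$ \cite{BYZM}. The limits $L\to0$ and $\delta\to0$ do not commute: at $L\ne0$, both the term $\chi_*^2/2$ in Eq.~\eqref{eq:B} and the second image family are absent.

The reversal also occurs for other fields and worldlines. Assume $Z_\circ>-1$ on $[0,S]$, as is true for any onset in the future interior, and write $Z_\circ=\cos\vartheta$. Then
\begin{equation}
 B=-\frac{\chi_*}{2\pi}\int_0^Sds\,\chi(T-s)
 \frac{\sin[Es+(\Delta-1)\vartheta]}{\sin\vartheta}.
 \label{eq:Btheta}
\end{equation}
The amplitude of $\sin(Es)$ differs from $\chi_*(2js)^{-1/2}$ by a function with integrable derivative. The amplitude of $\cos(Es)$ is $C^1$. Integration by parts yields
\begin{equation}
 B=-\frac{\chi_*^2\sgn E}{4\sqrt{\pi j|E|}}+O(|E|^{-1}),
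 \qquad |E|\to\infty ,
 \label{eq:largegap}
\end{equation}
for every $\Delta$. A negative rate means only that a later readout finds fewer excitations. The logarithm is integrable, so the leading-order probability has a finite limit.

\section{Rotating BTZ: regularity at the Cauchy horizon}
\label{sec:rotating}

For $r_->0$, the second boost in $\Lambda$ damps the accumulating images. The sum~\eqref{eq:rate} converges uniformly up to $T$, and $\R$ has a finite limit for every $\chi\in C^1$. The accumulation now appears in the derivatives of the rate.

\subsection{Endpoint expansion}

We assume one of two switching conditions.
\begin{enumerate}
\item[(i)] The onset is smooth.
\item[(ii)] The endpoint is generic, $q(\tau_0)>0$, and $\chi\in C^\infty([\tau_0,T])$. No onset glitch falls exactly on the horizon: $Z_n\ne\pm1$ at $(\tau,\tau')=(T,\tau_0)$ for all $n$.
\end{enumerate}
Condition (ii) allows sharp onset. By Eq.~\eqref{eq:charges}, it covers the $L=0$ geodesics of Ref.~\cite{Wang}, apart from such coincidences.

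The worldline and onset enter through one transform,
\begin{equation}
 \mathcal M_u(z)=\int_0^Sds\,
 \frac{\chi(T-s)\,e^{-iEs}\,[c_uv(T-s)]^{z}}{[q(T-s)+i0]^{\Delta+z}} .
 \label{eq:M}
\end{equation}
Any zero of $q$ is a simple zero at the event horizon, where the integral is a distributional pairing. Set $\mathcal M=\mathcal M_u$ at a generic endpoint. At a bifurcation endpoint set $\mathcal M=\mathcal M_u+\mathcal M_v$, with $\mathcal M_v$ obtained by the reflection~\eqref{eq:reflection}.

With $\beta$ given by Eq.~\eqref{eq:beta} and $z_k=\beta+2\pi ik/a$, we find
\begin{align}
 \R&=Q(\delta)+\delta^\beta\,\Phi(\log\delta)+O(\delta^\gamma),
 \label{eq:rotating}\\
 \Phi(t)&=\frac{\chi_*}{\pi a}\re\sum_{k\in\mathbb Z}
 \frac{\Gamma(-z_k)\Gamma(\Delta+z_k)}{\Gamma(\Delta)}
 \mathcal M(z_k)\,e^{2\pi ikt/a}.
 \label{eq:Phi}
\end{align}
Here $Q$ is a polynomial, and $\gamma$ is any exponent with
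\begin{equation}
 \beta<\gamma<\beta+\min\{1,\,2\beta/\Delta\}.
 \label{eq:gamma}
\end{equation}
The Fourier coefficients decay faster than any power, so $\Phi$ is smooth and has period $a$. If $\beta$ is an integer, the $k=0$ term is modified by the replacement
\begin{equation}
 \Gamma(-\beta)\longrightarrow\frac{(-1)^\beta}{\beta!}\log\frac1\delta .
 \label{eq:integer}
\end{equation}
Appendix~\ref{app:rotating} gives the proof. For transparent conditions, take $\Delta=\frac12$, halve $\Phi$, and require also $\gamma<3\beta$.

The complex exponents have a spectral meaning. The fundamental counter-rotating quasinormal mode with azimuthal number $-k$ has frequency $\omega=k-i(r_++r_-)\Delta$ \cite{BSS,DRS}. The inner horizon has angular velocity $\Omega_-=r_+/r_-$ and surface gravity $\kappa_-=(r_+^2-r_-^2)/r_-$. Substitution gives
\begin{equation}
 z_k=i(\omega+k\Omega_-)/\kappa_- .
\end{equation}
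Each harmonic of $\Phi$ thus carries the inner-horizon exponent of one such mode.

\subsection{Exact differentiability threshold}

Under either switching condition, Appendix~\ref{app:rotating} shows that $\R$ is of H\"older class $C^{\gamma'}$ up to $T$ for every $\gamma'<\beta$. This exponent cannot be improved.

Indeed, the $k=0$ term of Eq.~\eqref{eq:Phi} is a nonzero multiple of $\re\mathcal M(\beta)$. Write $\mathcal M(\beta)=\int e^{-iEs}f(s)\,ds$. The distribution $f$ is supported in $[0,S]$. For small $s>0$, it equals $\chi(T-s)$ times a positive function. Hence $\re\mathcal M(\beta)$ is the Fourier transform of the nonzero, compactly supported distribution $[f(s)+\overline{f(-s)}]/2$. It extends to an entire function of $E$, and its zeros are discrete.

Away from these zeros, Eq.~\eqref{eq:rotating} is incompatible with a Taylor expansion of order $m\ge\beta$. For all but a discrete set of gaps and every integer $m\ge1$, therefore,
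\begin{equation}
 \R\in C^m\text{ up to }T
 \quad\Longleftrightarrow\quad
 \frac{r_-}{r_+}>\frac{m}{m+\Delta}.
 \label{eq:threshold}
\end{equation}
Under condition (ii) with $\chi\ge0$, no gap with $|E|S\le\pi/2$ is exceptional, since $\re\mathcal M(\beta)$ is then the integral of a nonnegative function that is positive near $s=0$.

For the conformally coupled field, $d\R/d\tau$ has a finite limit exactly when $J/M>20/29$ with Dirichlet conditions. The threshold is $J/M>12/13$ with Neumann or transparent conditions. These are the values at which $\beta=1$, the stress-tensor threshold of Ref.~\cite{DRS}.

\subsection{Slow rotation}

To connect the two laws, fix $r_+$ and a covering-space worldline with generic endpoint. Let $\chi\in C^1$, and define
\begin{equation}
 \mathcal B(\theta)=H\bigl((0,0,e^\theta,e^{-\theta}),T\bigr),\quad
 N=\left\lfloor\frac{\log(1/\delta)}{a_+}\right\rfloor .
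\end{equation}
This function is continuous, and $\mathcal B(0)=B$. Appendix~\ref{app:slow} proves that
\begin{equation}
 \R=\sum_{n=1}^N\mathcal B(na_-)+O(1)
 \label{eq:crossover}
\end{equation}
for small $\delta$, uniformly over $0\le r_-\le r_+/2$ with $Na_-$ bounded. The sum is a Riemann sum. If $r_-,\delta\to0$ with $(r_-/r_+)\log(1/\delta)\to\Theta<\infty$, then
\begin{equation}
 2\pi r_-\R\longrightarrow\int_0^\Theta\mathcal B(\theta)\,d\theta .
\end{equation}
When $B\ne0$, the nonrotating logarithm therefore remains the leading term for $1\ll\log(1/\delta)\ll r_+/r_-$.

\section{Concluding remarks}

We have obtained the endpoint behavior of an infalling detector throughout the nonextremal BTZ family. Without rotation, the rate is a logarithm plus a constant and a log-periodic function, up to a vanishing error. The coefficient depends on whether the worldline meets a fixed point of the identification, and the positive value for radial infall is not stable under the addition of angular momentum. With rotation, the rate is finite and its differentiability is fixed by the exponent that governs classical waves. The oscillation period in $\log\delta$ is $2\pi(r_+-r_-)$ in both cases.

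Table~\ref{tab:lookup} lists the laws and their hypotheses. They concern leading perturbative order on a fixed background, with sharp readout. We have not treated the extremal hole or continued beyond $uv=0$. For a rotating hole with a nonsmooth onset outside condition (ii), we have shown only that the limit is finite. The results are analytic, and no numerical calculation is used.

\appendix
\onecolumngrid

\section{Light-cone roots and single images}
\label{app:roots}

In the appendices, $c$ and $C$ denote positive constants independent of $n$ and $\delta$, and $\nu=\min\{\Delta,\frac12\}$.

\subsection{Worldline and boundary prescription}

The region $u>0$ is a Poincar\'e patch, with
\begin{equation}
 ds^2=u^2\bigl[d(1/u)^2-d(p/u)\,d(q/u)\bigr].
\end{equation}
Thus $p/u$ and $q/u$ have positive derivatives along future-directed timelike curves. The same holds for $p/v$ and $q/v$. In particular, $p_*,q_*>0$ before normalization.

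The tangent obeys $\dot u\dot v+\dot p\dot q=1$ and $\frac{d}{d\tau}(uv+pq)=0$. If $u_*=\dot u_*=0$, the second relation would give $\dot p_*=-\dot q_*$, contradicting the first. Hence $c_u>0$, and likewise $c_v>0$ when $v_*=0$. For either type of endpoint,
\begin{equation}
 u',\,v'\ge c\,(T-\tau')=c\,(\delta+s).
 \label{eq:lower}
\end{equation}

Two points of the patch are causally related exactly when $Z\le1$. The Wightman boundary value is $G(Z+i0)$ when the first point is the later one. For $n\ne0$ and $\tau<T$,
\begin{equation}
 Z(\Lambda^n\x(\tau),\x(\tau))=\cosh na_-+uv\,(\cosh na_+-\cosh na_-)>1 .
 \label{eq:spacelike}
\end{equation}
So $\Lambda^n\x(\tau)$ is not in the causal past of $\x(\tau)$, nor of any earlier point of the worldline. This justifies $+i0$ in Eq.~\eqref{eq:H}.

\subsection{Regularity of one image}

The embedding inner product is $\langle X,X'\rangle=-Z(X,X')$. Decompose $X=Z\,\x(\tau')+V$, with $V$ tangent to the hyperboloid at $\x(\tau')$. Then $\langle V,V\rangle=Z^2-1$ and $\partial_{\tau'}Z=-\langle V,\dot\x(\tau')\rangle$. At a root of $Z=\pm1$, the vector $V$ is null or zero. A nonzero null vector is never orthogonal to a timelike one. The root is therefore simple unless $X=\pm\x(\tau')$.

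Suppose that neither $X$ nor $-X$ lies on the segment being integrated. Use a partition of unity, and take $Z$ as the integration variable near each root. The corresponding piece of $H$ is the real part of $\int_{Z_1}^{Z_2}w(Z;X,\tau)\,G(Z+i0)\,dZ$. The weight and limits are Lipschitz in the parameters, and the primitive of $|G|$ is H\"older continuous with exponent $\frac12$. This gives two properties:
\begin{enumerate}
\item[(a)] The integral is locally H\"older-$\frac12$ in $(X,\tau)$.
\item[(b)] For smooth $\chi$, it is smooth unless a root lies at the readout endpoint or at a nonsmooth onset.
\end{enumerate}

For $n\ne0$, the point $-\Lambda^n\x(\tau)$ never lies on the worldline. By Eq.~\eqref{eq:spacelike}, $\Lambda^n\x(\tau)$ does not lie on it for $\tau<T$. At $\tau=T$ it has $uv=0$, so it can do so only if $\Lambda^n\x_*=\x_*$. This requires $r_-=0$ and a bifurcation endpoint. In every other case, $A_n$ is continuous at $T$. For $r_->0$, Eq.~\eqref{eq:spacelike} also holds at $T$. Each $A_n$ is then smooth near $T$ under condition (i) or (ii).

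For $n=0$, we have $Z_0=1-\frac12s^2m_0(\tau,s)$, with $m_0$ smooth and $m_0(\tau,0)=1$. At small $s$, $\vartheta=\arccos Z_0$ is $s$ times a smooth positive function. The real integrand is proportional to $\sin[Es+(\Delta-1)\vartheta]/\sin\vartheta$, which is smooth at $s=0$. Properties (a) and (b) apply to the rest of the interval. Thus $\R^{(0)}$ is continuous at $T$, and smooth there under (i) or (ii).

\section{Uniform asymptotics without rotation}
\label{app:static}

Let $r_-=0$, $n\ge1$, and $\xi_n=e^{na}\delta$. For a sufficiently large constant $\xi_1$, we prove
\begin{align}
 |A_n|&\le C\xi_n^{-\nu}&&(\xi_n\ge\xi_1),\label{eq:tail}\\
 |A_n-B|&\le C\bigl(\xi_n^{1/2}+e^{-na/2}\bigr)&&(\xi_n\le\xi_1),\label{eq:band}\\
 A_n-\mathcal A_u(\xi_n)&\to0&&(\delta\to0,\text{ uniformly for $\xi_n$ in compact subsets of $(0,\infty)$}).\label{eq:profile}
\end{align}

\subsection{Image bands}

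We have $pq'+qp'\ge2-C(\delta+s)$. Equation~\eqref{eq:lower} then gives $Z_n-1\ge(c\xi_n-C)(\delta+s)$. For $Z>1$,
\begin{equation}
 |G(Z)|\le C\bigl[(Z-1)^{-1/2}+(Z-1)^{-\nu}\bigr].
 \label{eq:Gbound}
\end{equation}
Integration in $s$ proves Eq.~\eqref{eq:tail}. At a generic endpoint, the same argument gives $Z_{-n}-1\ge(ce^{na}-C)(\delta+s)$. Hence $|A_{-n}|\le Ce^{-\nu na}$, and the negative images converge to $\sum_{n\ge1}A_{-n}(T)$.

When $\xi_n$ stays in a compact subset of $(0,\infty)$, the point $\Lambda^n\x(\tau)$ approaches $(c_u\xi_n,0,1,1)$. Neither this point nor its antipode is on the worldline. Property (a) proves Eq.~\eqref{eq:profile}.

At a generic endpoint, $\pm\x_\circ$ are also off the worldline. The points $\pm\Lambda^n\x(\tau)$ with $\xi_n\le\xi_1$ stay in a compact set disjoint from it, and $\Lambda^n\x(\tau)-\x_\circ=O(\xi_n+e^{-na})$. Property (a) now proves Eq.~\eqref{eq:band}.

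\subsection{The bifurcation endpoint}

Here $\x_\circ=\x(T)$, and two roots merge at $s=0$. It suffices to treat small $\xi=\xi_n$, because property (a) bounds the intermediate band. Put $D(s)=2(Z_n-1)$ and $b_n=\varrho^2(\cosh na-1)$. Then $b_n\delta$ is comparable to $\xi$. Choose a small fixed $s_0>0$. For $|s|\le s_0$,
\begin{align}
 D(s)&=-s^2m_0(\tau,s)+(e^{na}-1)uv'+(e^{-na}-1)vu'\nonumber\\
 &=-s^2+2b_n\delta(\delta+s)+O\bigl(|s|^3+\xi(\delta+|s|)^2\bigr),
 \label{eq:D}
\end{align}
and $D''=-2+O(\xi+|s|)$.

The quadratic has roots $\delta[b_n\pm\sqrt{b_n^2+2b_n}\,]$, of sizes $\xi$ and $\delta$, with slopes of size $\xi$. The error in Eq.~\eqref{eq:D} is $O(\xi^3)$ near the first and $O(\xi\delta^2)$ near the second. By concavity, $D$ has exactly two roots, and
\begin{equation}
 s_\pm=\delta\Bigl[b_n\pm\sqrt{b_n^2+2b_n}\Bigr][1+O(\xi)],\qquad
 D=(s_+-s)(s-s_-)\,[1+O(\xi+|s|)].
\end{equation}
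Near $D=0$, the kernel is $4\pi G=g_1(D)(D+i0)^{-1/2}+g_2(D)$. The functions $g_1,g_2$ are real analytic, with $g_1(0)=1$. The $g_2$ term differs from its value at $(X,\tau)=(\x_\circ,T)$ by $O(\xi)$.

On the spacelike interval $0<s<s_+$, the $g_1$ term contributes
\begin{equation}
 \frac{\chi_*^2}{2\pi}\int_0^{s_+}\frac{ds}{\sqrt{(s_+-s)(s-s_-)}}+O(\xi)
 =\frac{\chi_*^2}{2\pi}\left[\pi-\arctan\sqrt{\frac2{b_n}}\,\right]+O(\xi).
\end{equation}
For $s>s_+$, its real part carries the factor $\sin(Es)=O(s)$. The interval $s_+<s<\xi^{1/2}$ contributes at most $C\int s\,[s(s-s_+)]^{-1/2}ds=O(\xi^{1/2})$. The limiting integrand is bounded, so its integral over $0<s<\xi^{1/2}$ has the same order.

On $\xi^{1/2}<s<s_0$, the first line of Eq.~\eqref{eq:D} gives $D=-s^2m_0(T,s)[1+O(\xi^{1/2})]$. This interval therefore has error $O(\xi^{1/2})$. Property (a) gives the same error for $s\ge s_0$. Altogether,
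\begin{equation}
 A_n=B-\frac{\chi_*^2}{2\pi}\arctan\frac1{\varrho\sinh(na/2)}+O(\xi_n^{1/2}).
 \label{eq:fixedimage}
\end{equation}
This proves Eq.~\eqref{eq:band} and determines the limit $A_n(T^-)$ of each image. The arctangent was found for the radial geodesic in Ref.~\cite{BYZM}. Reflection gives the same estimate for $A_{-n}$.

\subsection{Summation}

Taking $\delta\to0$ at fixed $\xi_n$ in Eqs.~\eqref{eq:tail}--\eqref{eq:profile} gives $\mathcal A_u=B+O(\xi^{1/2})$ at zero and $\mathcal A_u=O(\xi^{-\nu})$ at infinity. These bounds ensure the convergence of Eq.~\eqref{eq:Psi}.

Fix a large integer $R$, and split $\sum_{n\ge1}[A_n-\mathcal A_u(\xi_n)]$ into four ranges:
\[
 n\le R;\qquad n>R,\ \xi_n<1/R;\qquad 1/R\le\xi_n\le R;\qquad \xi_n>R .
\]
As $\delta\to0$, the first tends to $\sum_{n\le R}[A_n(T^-)-B]$. The third has boundedly many terms and tends to zero by Eq.~\eqref{eq:profile}. The other two are $O(R^{-\nu})$, uniformly in $\delta$. Letting $R\to\infty$ gives
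\begin{equation}
 \sum_{n\ge1}A_n=\sum_{n\ge1}\mathcal A_u(\xi_n)+\sum_{n\ge1}[A_n(T^-)-B]+o(1).
\end{equation}
By Eq.~\eqref{eq:Psi}, the first sum on the right is $(B/a)\log(1/\delta)+\Psi_u(\log\delta)+O(\delta^{1/2})$. Adding the zero and negative images proves Eqs.~\eqref{eq:generic} and~\eqref{eq:bifurcation}.

\subsection{Fourier coefficients for radial release}
\label{app:example}

Let $\mathcal A^*(z)=\int_0^\infty\xi^{-z-1}\mathcal A_u(\xi)\,d\xi$ for $-\nu<\re z<0$. It continues to $\re z<\frac12$, with $\mathcal A^*=-B/z+\alpha_0+O(z)$. For $-a<t<0$, Eq.~\eqref{eq:Psi} is $Bt/a$ plus the sum of $\mathcal A_u(\xi)-B\,\mathbf 1_{\xi<1}$ over $\xi=e^{t+na}$. Unfolding this sum shows that $\Psi_u$ has mean $\alpha_0/a-B/2$. Its other Fourier coefficients are $\mathcal A^*(2\pi ik/a)/a$.

For the example, $S=\pi/2$, $\R^{(0)}=\frac14$, $B=\frac12$, and $\Psi_v=\Psi_u$. The invariant in $\mathcal A_u$ is $\cos s+y\sin s$, with $y=\varrho^2\xi/2$. Only the spacelike part contributes at $E=0$. The substitution $w=\tan(s/2)$, followed by a beta integral in $y$, gives
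\begin{equation}
 \mathcal A_u=\frac1{2\pi}\int_0^{\min\{1,y\}}\frac{dw}{\sqrt{w(y-w)(1+w^2)}},\qquad
 \mathcal A^*(z)=\frac{\Gamma(z+\frac12)}{2\sqrt\pi\,\Gamma(z+1)}
 \left(\frac{\varrho^2}{2}\right)^{z}\int_0^1\frac{w^{-z-1}\,dw}{\sqrt{1+w^2}} .
\end{equation}
One integration by parts yields Eq.~\eqref{eq:Astar}. The last integral equals $-1/z+\log[2/(1+\sqrt2)]+O(z)$, and $\Gamma(z+\frac12)/[\sqrt\pi\,\Gamma(z+1)]=1-2z\log2+O(z^2)$. Hence $2\alpha_0=\log\{16/[(1+\sqrt2)\varrho^2]\}$. The Fourier series converges absolutely, which proves Eq.~\eqref{eq:example}.

\section{Uniform asymptotics with rotation}
\label{app:rotating}

Let $r_->0$ and $\mu=e^a$. Every fixed image is smooth near $T$ under condition (i) or (ii), so we need only consider $n\ge n_0$ for a large $n_0$. The first two subsections do not use $u_*=0$. After reflection, they apply to the negative images as well.

\subsection{Large images}

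Put $\epsilon=e^{-na_-}$, so that $\epsilon^\Delta=\mu^{-n\beta}$. Then
\begin{equation}
 Y:=2\epsilon Z_n=Y_0+\epsilon^2qp'+e^{-n(a_++a_-)}vu',\qquad Y_0=\mu^nuv'+pq' .
\end{equation}
Both small coefficients are at most $\epsilon^2$. Define $G_\epsilon(Y)=2\pi\epsilon^{-\Delta}G(Y/2\epsilon)$.

For $|Z|>1$, the function $2\pi(2Z)^\Delta G(Z)$ is analytic in $Z^{-2}$ and equals one at infinity. Thus $G_\epsilon-Y^{-\Delta}$ and all its derivatives are $O(\epsilon^2)$ on $|Y|\ge c$. For $|Z|\le2$ in the upper half-plane, $|G|\le C(\im Z)^{-1/2}$. Combining the two ranges gives
\begin{equation}
 |G_\epsilon(Y)-Y^{-\Delta}|\le C\epsilon^2(\im Y)^{-\Delta-2},\qquad\im Y>0 .
\end{equation}
A primitive of sufficiently high fixed order is then $O(\epsilon^2)$ up to the real axis on compact sets. Integration by parts shows that $G_\epsilon(Y+i0)-(Y+i0)^{-\Delta}$ is $O(\epsilon^2)$ as a distribution of fixed order.

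We claim that, for $\tau$ near $T$ and every $m\ge0$,
\begin{gather}
 A_n=\frac{\mu^{-n\beta}}{\pi}\chi(\tau)\re\int_{\tau_0}^\tau d\tau'\,\chi(\tau')
 e^{-iE(\tau-\tau')}(Y_0+i0)^{-\Delta}+\rho_n,
 \label{eq:main}\\
 |\partial_\tau^mA_n|\le C_m\mu^{n(m-\beta)},\qquad
 |\partial_\tau^m\rho_n|\le C_m\epsilon^2\mu^{n(m-\beta)} .
 \label{eq:derivatives}
\end{gather}
To prove this, split the $\tau'$ integral with a fixed smooth partition. The late part has $p',q'\ge\frac12$. The early part stays a fixed distance from $T$, so that $u',v'\ge c$ on it.

On the late part, every term of $Y$ is nonnegative, and $Y,Y_0\ge c$. Differentiate at fixed $s$. Each derivative of $Y_0$ is $O(\mu^n)$, and each derivative of $Y-Y_0$ is $O(\epsilon^2)$. The chain rule gives Eq.~\eqref{eq:derivatives}.

On the early part, the integration limits do not depend on $\tau$. Regard $y=\mu^nu\ge0$ as an independent parameter. For large $y$, we have $Y,Y_0\ge cy$, and all derivatives in $(y,\tau)$ are bounded. For bounded $y$, write $Y_0=v'(y+pq'/v')$. Its zeros are simple because $q'/v'$ has positive derivative. By compactness they are uniformly simple, and so are those of $Y$.

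Near a zero, use $Y$ as the integration variable. Under condition (i), the result pairs $G_\epsilon(Y+i0)$ with a test function that depends smoothly on $y$, $\tau$, and the two small coefficients. The pairing has bounded derivatives in $(y,\tau)$. Replacing $G_\epsilon$ by $Y^{-\Delta}$ and setting the small coefficients to zero changes each derivative by $O(\epsilon^2)$. Finally, each $\tau$ derivative of $y$ is $O(\mu^n)$. This proves the claim under (i).

Under condition (ii) there are no zeros for large $|n|$. For the positive images, $q'>0$ throughout. For the negative images, the reflected parameter $y=\mu^{|n|}v$ is large. The claim follows as before.

If $\chi$ is only $C^1$, the same changes of variable give $|A_n|\le C\epsilon^\nu$, since $\epsilon\int_{|Z|\le C/\epsilon}|G|\,dZ\le C\epsilon^\nu$. The image sum converges uniformly, and the rate has a finite limit.

\subsection{Separating the regular terms}

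Suppose that $|f_n^{(m)}|\le C_m\mu^{n(m-\gamma_0)}$ for all $m$. Interpolation between consecutive derivatives gives $\|f_n\|_{C^{\gamma'}}\le C\mu^{n(\gamma'-\gamma_0)}$. Thus $\sum f_n\in C^{\gamma'}$ for every $\gamma'<\gamma_0$, and the sum is a polynomial in $\delta$ up to $O(\delta^{\gamma'})$.

Applied to $A_n$, this proves the H\"older regularity stated in Sec.~\ref{sec:rotating}. Applied to $\rho_n$, with $\gamma_0=\beta+2\beta/\Delta$, it shows that $\sum\rho_n$ contributes only to $Q$ and to the error in Eq.~\eqref{eq:rotating}.

Extend the integral in Eq.~\eqref{eq:main} to $T$, and define
\begin{equation}
 h(y)=\int_0^Sds\,\chi(T-s)\,e^{-iEs}\,[y\,v(T-s)+q(T-s)+i0]^{-\Delta}.
 \label{eq:h}
\end{equation}
The main term of Eq.~\eqref{eq:main} becomes
\begin{equation}
 \frac{\mu^{-n\beta}}\pi\re\Bigl\{\chi(\tau)\,e^{iE\delta}p^{-\Delta}
 \bigl[h(\mu^nu/p)-\delta\,t_n(\delta)\bigr]\Bigr\}.
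 \label{eq:split}
\end{equation}
Here $t_n$ is the average of the integrand in Eq.~\eqref{eq:h} over $0<s<\delta$, at $y=\mu^nu/p$. The bracket in that integrand is at least $\frac12$ there. Writing $s=\theta\delta$ gives $|t_n^{(m)}|\le C_m\mu^{nm}$. The sum of these terms is $\delta$ times a function in $C^{\gamma'}$ for every $\gamma'<\beta$. It too contributes only to $Q$ and the error.

For large $y$, the bracket in Eq.~\eqref{eq:h} is at least $c(1+ys)$, and also at least $\frac12yv(T-s)$. Therefore
\begin{equation}
 |(y\partial_y)^mh(y)|\le C_my^{-\nu}\qquad(y\to\infty).
 \label{eq:symbol}
\end{equation}
If $u_*>0$, the argument $\mu^nu/p$ is large and has bounded logarithmic derivatives. The sum of the $h$ terms is then smooth. After reflection, this disposes of the negative images at a generic endpoint.

\subsection{Mellin summation}

It remains to treat $u_*=0$. The simple-zero argument above shows that $h$ is smooth on $[0,\infty)$. With Eq.~\eqref{eq:symbol}, this implies that $h^*(z)=\int_0^\infty y^{-z-1}h(y)\,dy$ converges for $-\nu<\re z<0$. It continues to $\re z>-\nu$, with at most simple poles at $z=0,1,\ldots$. Repeated integration by parts in $\log y$ shows that it decays faster than any power in vertical strips.

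To evaluate it, replace $i0$ by $i\eta$ in Eq.~\eqref{eq:h} and perform the beta integral in $y$. The bounds on $h$ are uniform as $\eta\downarrow0$, so
\begin{equation}
 h^*(z)=\frac{\Gamma(-z)\Gamma(\Delta+z)}{\Gamma(\Delta)}\,c_u^{-z}\mathcal M_u(z).
 \label{eq:hstar}
\end{equation}
Mellin inversion and a geometric sum give
\begin{equation}
 \sum_{n\ge n_0}\mu^{-n\beta}h(\mu^ny)=\frac1{2\pi i}\int_{\re z=-\nu/2}
 h^*(z)\,y^z\,\frac{\mu^{n_0(z-\beta)}}{1-\mu^{z-\beta}}\,dz .
\end{equation}
Move the contour to $\re z=\gamma$, taking $\gamma$ nonintegral without loss of generality. The horizontal segments can pass midway between the poles $z_k$, and they vanish by the decay of $h^*$. The new integral is $O(y^\gamma)$.

The integer poles contribute a polynomial. Each simple pole $z_k$ contributes $a^{-1}h^*(z_k)y^{z_k}$. If $\beta$ is an integer, the pole $z_0$ is double, since $\Gamma(-z)\sim(-1)^\beta/[\beta!\,(\beta-z)]$. Its contribution is given by the rule~\eqref{eq:integer}, up to a multiple of $y^\beta$ that belongs to the polynomial.

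Now set $y=u/p=c_u\delta[1+O(\delta)]$. In the nonpolynomial terms, replace $y$ by $c_u\delta$ and the prefactor in Eq.~\eqref{eq:split} by its value at $T$. Because $\sum_k|z_kh^*(z_k)|$ converges, the error is $O(\delta^{\beta+1}|\log\delta|)$. All remaining terms are smooth or $O(\delta^\gamma)$. Equation~\eqref{eq:hstar} then gives Eqs.~\eqref{eq:rotating}--\eqref{eq:integer}. At a bifurcation endpoint, the negative images add $\mathcal M_v$.

\subsection{Uniformity at slow rotation}
\label{app:slow}

Assume $v_*>0$, $a_-\le a_+/2$, and $Na_-\le\Theta_0$. Put $\xi_n=e^{na_+}\delta$. For $1\le n\le N$, the point $\Lambda^n\x(\tau)$ lies within $O(\xi_n+e^{-na_+})$ of $(0,0,e^{na_-},e^{-na_-})$. These points and their antipodes stay in a compact set disjoint from the worldline. Property (a) gives
\begin{equation}
 A_n=\mathcal B(na_-)+O\bigl(\xi_n^{1/2}+e^{-na_+/2}\bigr),
\end{equation}
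and the errors have a bounded sum.

For $n>N$, we have $e^{na_-}\le C\xi_n^{1/2}$, so $Z_n\ge c\xi_n-C\xi_n^{1/2}$. For the negative images, Eq.~\eqref{eq:lower} gives $Z_{-n}-1\ge(ce^{na_+}-Ce^{na_+/2})(\delta+s)$. By Eq.~\eqref{eq:Gbound}, both tails decay geometrically after boundedly many terms. Property (a) bounds those terms. All constants are independent of $r_-$, which proves Eq.~\eqref{eq:crossover}.

\section{Endpoint-law lookup}

\begin{table}[!ht]
\centering
\caption{Endpoint laws and their hypotheses, for any $\Delta>0$. The functions $\Psi_u$, $\Psi_v$, and $\Phi$ have period $a=2\pi(r_+-r_-)$ in $\log\delta$. Integer $\beta$ requires Eq.~\eqref{eq:integer}.}
\label{tab:lookup}
\begin{tabular}{@{}lllll@{}}
\toprule
Black hole & Endpoint & Switching & Rate as $\delta\to0$ & Reference\\
\midrule
$r_-=0$ & generic & $C^1$ & $(B/a)\log(1/\delta)+K+\Psi_u+o(1)$ & Eq.~\eqref{eq:generic}\\
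$r_-=0$ & bifurcation & $C^1$ & $(2B/a)\log(1/\delta)+K+\Psi_u+\Psi_v+o(1)$ & Eq.~\eqref{eq:bifurcation}\\
$r_->0$ & either & $C^1$ & finite limit & Appendix~\ref{app:rotating}\\
$r_->0$ & either & (i) or (ii) & $Q(\delta)+\delta^\beta\Phi+O(\delta^\gamma)$ & Eq.~\eqref{eq:rotating}\\
$r_-\to0$ & generic & $C^1$ & $\sum_{n=1}^N\mathcal B(na_-)+O(1)$, for bounded $Na_-$ & Eq.~\eqref{eq:crossover}\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
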